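\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{teo}{Theorem}[section]
\newtheorem{defin}[teo]{Definition}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\inv}{inv}

\begin{document}

\title[Global Reduction of Singularities]{Global Reduction of Singularities of Generalized Analytic Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

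\begin{abstract}
Generalized analytic functions are local sums of convergent power series with non-negative real exponents. Molina-Samper, Palma-Márquez and Sanz-Sánchez showed that finitely many blowing-ups with closed centers make a germ of such a function monomial in the boundary coordinates. We prove the full reduction of singularities, in every dimension: the germ can be made monomial in all the coordinates, without modifying any point where it is already monomial. We also prove a functorial version for ideal sheaves of finite type on arbitrary generalized analytic manifolds.
\end{abstract}

\section{Introduction}

A generalized power series has exponents in $\R_+=[0,\infty)$ and support in a product of well-ordered sets. Van den Dries and Speissegger \cite{DS} developed the theory of the convergent ones and proved that they generate an o-minimal structure. Their sums are the \emph{generalized analytic functions}. Martín Villaverde, Rolin and Sanz \cite{MRS} used them as local models for the \emph{generalized analytic manifolds}, which have boundary and corners. A function is of \emph{monomial type} at a point if it is a monomial times a unit in some coordinates centered there. Reduction of singularities asks for a sequence of blowing-ups that achieves this at every point.

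Two partial answers are known for a non-zero germ $f$ at a point $p$.

\medskip
\noindent\textbf{Local Monomialization \cite{MRS}.} A neighborhood of $p$ is covered by the images of finitely many compact sets, each lying at the top of a sequence of \emph{local} blowing-ups, on which the transform of $f$ is of monomial type.

\medskip
\noindent\textbf{Stratified Reduction of Singularities \cite{MPS}.} After a single finite sequence of blowing-ups with closed centers over a neighborhood of $p$, the transform of $f$ is locally $x^\alpha U(x,y)$, where $x$ denotes the boundary coordinates and $U(0,y)\not\equiv0$.

\medskip
The second result was first obtained in dimension three by Palma-Márquez \cite{Pal}. It does not treat the singularities of $U$; for instance, it leaves $y^2-x$ unchanged. The existence of a single sequence with closed centers that makes $f$ of monomial type is left open in \cite{MPS}. The obstacles pointed out there come from the definition of a blowing-up. It requires a \emph{standardization}, that is, a compatible real analytic structure, for which the center is an analytic submanifold. Such a structure may not exist, and when it exists it must be chosen so that the singularity improves.

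\medskip

Our main result solves this problem, with blowing-ups in exactly the sense of \cite{MPS}.

\begin{teo}[Reduction of Singularities]\label{th:main}
Let $f$ be a generalized analytic function on a generalized analytic manifold $M$, with non-zero germ at $p\in M$. There are an open neighborhood $V$ of $p$ and a finite sequence of blowing-ups
$$
M_r\xrightarrow{\pi_{r-1}}M_{r-1}\longrightarrow\cdots\longrightarrow M_1\xrightarrow{\pi_0}M_0=V
$$
with the following properties.
\begin{enumerate}
\item[(a)] The function $f\circ\pi_0\circ\cdots\circ\pi_{r-1}$ is of monomial type at every point of $M_r$.
\item[(b)] Each $\pi_j$ is defined by a standardization of the whole of $M_j$ and by a closed connected center of codimension at least two, which is analytic for this standardization and has normal crossings with the boundary.
\item[(c)] Every center projects into the set of points where $f$ is not of monomial type.
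\end{enumerate}
The same holds if $f$ is replaced by an ideal sheaf of finite type with non-zero stalks, and $p$ by a compact set that has a standardizable neighborhood with simple boundary.
\end{teo}

Here \emph{simple} means that no boundary component crosses itself. An ideal is of monomial type at a point if its stalk is generated by a germ of monomial type.

On a manifold with no standardization, no blowing-up as in (b) exists. We therefore also consider blowing-ups that are only locally defined by standardizations, with centers that are still closed (Definition \ref{def:center}). For these, no hypothesis on the manifold is needed.

\begin{teo}[Functorial Reduction of Singularities]\label{th:global}
To each ideal sheaf $\cI$ of finite type with non-zero stalks on a generalized analytic manifold $M$ one can assign a proper morphism $\pi:M'\to M$ such that $\pi^*\cI$ is everywhere of monomial type. Over each relatively compact open set, $\pi$ is a finite composition of blowing-ups whose centers have codimension at least two and project into the set where $\cI$ is not of monomial type. The assignment commutes with isomorphisms and with restriction to open subsets.
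\end{teo}

Property (c) is optimal, since it preserves every point that can be preserved. It fails for ordinary blowing-ups of analytic manifolds, because of the Whitney umbrella (see \cite{BM}). In algebraic and complex geometry it was recently achieved with weighted blowing-ups and orbifolds \cite{AT,BBB,BB,W2}. Here real powers of the boundary coordinates play the role of the weights.

Our induction follows the logarithmic principalization of Abramovich, Temkin and W{\l}odarczyk \cite{ATW}. From that paper and \cite{K2} we take the logarithmic order and the monomial hull of an ideal. We compare submanifolds of maximal contact by W{\l}odarczyk's automorphisms \cite{W1}, applied to Kollár's tuned ideals \cite{K1}. The idea behind (c), that normal crossings points are closed in a level set of the invariant, appears in \cite{AT,BBB,W2}. These results do not apply directly, since our local rings are not noetherian and our exponents are real. The main additional ingredients are the existence of a global standardization adapted to a given center, and a functorial principalization of monomial ideals by smooth centers.

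\medskip

Section 2 recalls the basic notions and defines centers without choosing a standardization. Section 3 constructs adapted standardizations. Section 4 treats monomial ideals. Section 5 contains the induction on the dimension and the proofs of both theorems.

\section{Preliminaries}

We collect the facts that we need from \cite{DS,MRS}, and then introduce the invariant and the blowing-ups used in the proof.

\subsection{Generalized Analytic Functions and Manifolds}

Let $\R\{X^*,Y\}$ be the local ring of series $\sum s_{\alpha\beta}X^\alpha Y^\beta$, with $\alpha\in\R_+^e$ and $\beta\in\mathbb N^k$, whose support lies in a product of well-ordered sets and which converge absolutely at some point with positive coordinates. A generalized analytic manifold is a second countable Hausdorff space with a sheaf $\cG$ of continuous functions, locally modeled on $\R^e_+\times\R^k$ with the sums of these series. In a chart $(x,y)$ centered at $p$, we call the $x_i$ \emph{boundary coordinates} and the $y_j$ \emph{standard coordinates}. The set $\{x=0\}$ is the \emph{stratum} of $p$. When the chart is recentered at a point where $x_i\ne0$, that coordinate becomes standard. A \emph{boundary monomial} is a function $x^\alpha$.

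A \emph{standardization} is given by an atlas whose changes of coordinates are real analytic up to the boundary. The boundary is \emph{simple} if, at each point, the local branches $\{x_i=0\}$ belong to the closures of distinct strata of codimension one.

We use the following facts from \cite{DS} and \cite{MRS}.
\begin{enumerate}
\item[(F1)] A support has finitely many minimal elements for the componentwise order. A subseries of a convergent series converges, and so does its quotient by a monomial dividing all its terms. In particular, a germ that is $O(x_i^a)$ is divisible by $x_i^a$.
\item[(F2)] The sheaf $\cG$ is stable under $x_i\partial_{x_i}$ and $\partial_{y_j}$. A continuous map is a morphism if, locally, its standard components are generalized analytic and its boundary components are boundary monomials times positive units.
\item[(F3)] The implicit function theorem holds with respect to standard variables.
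\item[(F4)] (Identity principle.) A function on a connected manifold is zero if one of its germs is zero.
\item[(F5)] Sums of convergent series on small closed boxes are definable in one o-minimal structure.
\end{enumerate}
Germs $(x',y')$ vanishing at $p$ form a chart if and only if, up to order, $x_i'=x_i^{a_i}U_i$ with $a_i>0$ and $U_i(p)>0$, and $y'$ restricts to analytic coordinates on the stratum. Necessity is in \cite{MRS}. For sufficiency, reduce to $a_i=1$, put $x_i=x_i'w_i$, and solve for $(w,y)$ by (F3). We call this the \emph{chart criterion}.

A locally closed subset is a \emph{neat submanifold} if it is locally defined by the vanishing of some standard coordinates. We write $u\lesssim v$ if locally $|u|\le cv$ for some constant $c$, and $u\asymp v$ if $u\lesssim v\lesssim u$. All ideal sheaves are of finite type, and $|\cI|$ denotes the sum of the absolute values of local generators. It is well defined up to $\asymp$.

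\subsection{Logarithmic Order along Strata}

The \emph{logarithmic vector fields} are the $\cG$-linear combinations of the $x_i\partial_{x_i}$ and $\partial_{y_j}$. By the chart criterion they do not depend on the chart. Let $\cD\cI$ be the ideal generated by $\cI$ and the logarithmic derivatives of its sections, and put
$$
\ord_p\cI=\min\{k:\ (\cD^k\cI)_p=\cG_p\}\in\mathbb N\cup\{\infty\}.
$$
Since $x_i\partial_{x_i}g$ vanishes on the stratum, this is the usual order of the restriction of $\cI$ to the stratum of $p$.

If $b=\ord_p\cI$ is finite and positive, let $\rk_p\cI\ge1$ be the dimension of the space of linear parts of the elements of $(\cD^{b-1}\cI)_p$, restricted to the stratum. It is the analogue of Hironaka's invariant $\tau$. It equals the largest number of standard coordinates of one chart at $p$ that belong to $\cD^{b-1}\cI$. For $b=0$ put $\rk_p\cI=0$. For an ideal of finite order, the pair
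$$
\inv_p\cI=(\ord_p\cI,\,-\rk_p\cI)
$$
is upper semicontinuous for the lexicographic order. Indeed, those coordinates vanish at all nearby points of order $b$, and they remain standard coordinates there.

\subsection{Centers and Blowing-ups}

\begin{defin}\label{def:center}
A \emph{center} $C$ is a closed set $Y\subset M$ together with a family of charts covering $Y$, called \emph{adapted}. Each has distinguished subfamilies of coordinates $x_I,y_J$, with
$$
Y=\{\rho=0\},\qquad \rho=(|x_I|^2+|y_J|^2)^{1/2},
$$
and we require $\rho\asymp\rho'$ for any two of these charts. We take the family to be maximal. The center is \emph{combinatorial} if $J$ is always empty. A standardization is \emph{adapted} to $C$ if each point of $Y$ has a chart of the standardization that is adapted to $C$.
\end{defin}

In an adapted chart, we blow up by passing to polar coordinates $(x_I,y_J)=\rho\,\omega$, with $|\omega|=1$ and $\omega_i\ge0$ for $i\in I$. This is a proper morphism by (F2), and $\rho$ becomes a boundary coordinate. For the induction we allow two degenerate cases. If $I=J=\emptyset$, the blowing-up deletes the open and closed set $Y$. If $|I|=1$ and $J=\emptyset$, it is the identity.

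\begin{lema}\label{lem:glue}
These local blowing-ups glue to a proper morphism $\pi:M'\to M$. Moreover, two adapted charts at a point of $Y$ satisfy $x'_i\asymp x_i$ for $i\in I$, up to order.
\end{lema}

\begin{proof}
Write $x_i'=x_i^{a_i}U_i$. Then $I=I'$, as both sets label the boundary branches that contain $Y$. For $i\in I$, the bound $x_i'\lesssim\rho$ gives $a_i\ge1$, so $a_i=1$ by symmetry.

On the first blowing-up, $x_i'/\rho=\omega_iU_i$ for $i\in I$, and $y'_j/\rho$ is generalized analytic for $j\in J'$ by (F1). Hence $(\rho'/\rho)^2$ is generalized analytic, and it is positive. So $\rho'/\rho$ and $\omega_i'/\omega_i$ ($i\in I$) are positive units, and all components of $\omega'$ are generalized analytic. By (F2), the identity of the complement of $Y$ extends to a morphism between the two blowing-ups. By symmetry and density it is an isomorphism.
\end{proof}

If a standardization is adapted to $C$, then $\pi$ is by construction the blowing-up of $Y$ for that standardization, in the sense of \cite{MRS,MPS}. Simplicity of the boundary is preserved by $\pi$, because the local branches upstairs are the exceptional one and strict transforms of distinct branches.

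Let $d\ge1$ be an integer. We say that $C$ is \emph{admissible for $(\cI,d)$} if $|\cI|\lesssim\rho^d$. By (F1), the \emph{transform} $\cI'=\rho^{-d}\pi^*\cI$ is then an ideal on $M'$.

\begin{lema}\label{lem:der}
If $C$ is admissible for $(\cI,d)$ and $j<d$, then it is admissible for $(\cD^j\cI,d-j)$, and $(\cD^j\cI)'\subset\cD^j(\cI')$. If $C$ is combinatorial, then $\pi^*\cD^j\cI\subset\cD^j\pi^*\cI$ for all $\cI$ and $j$.
\end{lema}

\begin{proof}
In polar coordinates, the fields $x_i\partial_{x_i}$, $\partial_{y_j}$ ($j\notin J$) and $\rho\,\partial_{y_j}$ ($j\in J$) are logarithmic. This gives the last assertion. It also shows that any logarithmic field $\xi$ lifts to $\xi'/\rho$ with $\xi'$ logarithmic. If $\pi^*g=\rho^dg'$, then
$$
\rho^{1-d}\pi^*(\xi g)=\xi'g'+d\,\frac{\xi'\rho}{\rho}\,g'\in\cD(\cI').
$$
The first assertion follows by induction on $j$.
\end{proof}

To glue sequences of blowing-ups, we label their steps by strictly increasing elements of a totally ordered set. A \emph{tower} over $M$ consists of finite labeled sequences over the members of an open cover, which agree locally on overlaps once empty centers are deleted. Over a relatively compact open set only finitely many labels occur, and the centers with equal labels glue successively. So a tower is a finite sequence over such a set, and it defines a proper morphism $M'\to M$.

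Towers can be performed one after another, with the labels ordered lexicographically; we usually leave the labels implicit. A tower is \emph{trivial over} a set if no center meets the preimage of that set. It is admissible for $(\cI,d)$ if each center is admissible for the current transform. A rule producing towers is \emph{functorial} if it commutes with isomorphisms and with restriction to open subsets.

\section{Standardizations Adapted to a Center}

In this section we show that, near a compact subset of a standardizable manifold with simple boundary, every connected center has an adapted standardization. We embed the manifold in $P=\R_+^N\times\R^m$, with coordinates $(X,U)$, and translate it so that it misses the places where it fails to be analytic. The difficulty is to identify the manifold with its translate in a way that respects the center.

\subsection{The Cousin Problem and Interpolation}

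\begin{lema}\label{lem:cousin}
For every compact $K\subset P$ we have $H^1(K,\cG_P)=0$.
\end{lema}

\begin{proof}
We argue for all $N$ and $m$, by induction on the number of $X_i$ that are not identically zero on $K$.

Suppose first that $K\subset\{0\}\times\R^m$. Represent a class by a cocycle $(g_{ab})$ defined near the sets $K_a\cap K_b$, where the $K_a$ are finitely many compact sets whose relative interiors cover $K$. By compactness, there are small complex neighborhoods $\Omega_a$ of $K_a$, a product $S$ of well-ordered sets and $\eta>0$ such that
$$
g_{ab}=\sum_{\alpha\in S}g_{ab,\alpha}(U)X^\alpha,\qquad
\sum_{\alpha\in S}\eta^{|\alpha|}\sup_{\Omega_a\cap\Omega_b}|g_{ab,\alpha}|<\infty ,
$$
and each $(g_{ab,\alpha})_{ab}$ is a holomorphic cocycle. A compact subset of $\R^m$ has a basis of Stein neighborhoods in $\mathbb C^m$. Intersecting the $\Omega_a$ with one of them, we may assume that their union is Stein.

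The coboundary map onto the holomorphic cocycles is then a continuous surjection of Fréchet spaces, hence open. So $g_{ab,\alpha}=g_{b,\alpha}-g_{a,\alpha}$ with
$$
|g_{a,\alpha}|\le c\,\max_{a',b'}\sup|g_{a'b',\alpha}|
$$
on a fixed complex neighborhood of $K_a$, where $c$ is independent of $\alpha$. By the Cauchy estimates, the real parts of $\sum_\alpha g_{a,\alpha}X^\alpha$ are generalized analytic. They split the cocycle.

Suppose now that $X_N\not\equiv0$ on $K$. Let $\cG'$ be the structural sheaf of $\R_+^{N-1}\times\R^{m+1}$, in which $X_N$ is a standard coordinate, restricted to $K$. It is a subsheaf of $\cG_P|_K$, and the quotient $\mathcal Q$ is supported on $K_0=K\cap\{X_N=0\}$. On $K_0$, keeping the terms with integer exponent in $X_N$ defines a projection of $\cG_P$ onto $\cG'$. Hence $H^1(K,\mathcal Q)$ is a direct summand of $H^1(K_0,\cG_P)$. By induction, both this group and $H^1(K,\cG')$ vanish. The long exact sequence gives the result.
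\end{proof}

A continuous function $g$ is of class $C^1_{\log}$ if $\nabla g=(X_i\partial_{X_i}g,\partial_{U_j}g)$ exists in the interior and extends continuously to the boundary. Then $X_i\partial_{X_i}g$ vanishes on $\{X_i=0\}$, since $g$ is locally bounded. Put $\|g\|_K=\sup_K(|g|+|\nabla g|)$ and $g_\eps(X,U)=g(X+\eps\mathbf 1,U)$. The formula
$$
X_i\partial_{X_i}g_\eps=\frac{X_i}{X_i+\eps}\,(X_i\partial_{X_i}g)_\eps
$$
shows that
\begin{equation}\label{eq:transl}
\|g_\eps-g\|_K\longrightarrow0\quad\text{as }\eps\to0^+.
\end{equation}
Since $g_\eps$ is $C^1$ near $K$ in $\R^{N+m}$, it follows that $g$ is a limit of polynomials for $\|\cdot\|_K$.

\begin{lema}\label{lem:interp}
Let $L\subset K\subset P$ be compact. Let $\psi\ge0$ be generalized analytic near $L$, with $L$ as its set of zeros in $K$. Let $u$ be of class $C^1_{\log}$ near $K$ and generalized analytic near $L$. Then there are generalized analytic functions $v$ near $K$, with $\|v-u\|_K$ arbitrarily small, such that $\psi$ divides $v-u$ at each point of $L$.
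\end{lema}

\begin{proof}
Cover $K$ by a small neighborhood $W_0$ of $L$ and by $W_1=K\setminus L$. By Lemma \ref{lem:cousin}, $\log\psi=g_1-g_0$ on $W_0\cap W_1$, with $g_i$ a section of $\cG_P$ over $W_i$. Thus $\varphi=\psi e^{g_0}=e^{g_1}$ is a section over $K$. In the same way $u/\varphi=k_1-k_0$, and $v_0=u+\varphi k_0=\varphi k_1$ is a section over $K$. The quotient $(u-v_0)/\varphi$ is of class $C^1_{\log}$ near $K$. Approximate it by a polynomial $Q$, and take $v=v_0+\varphi Q$.
\end{proof}

\subsection{Neat Submanifolds of the Local Model}

\begin{lema}\label{lem:embed}
In a standard analytic manifold with simple boundary, every compact set has a neighborhood isomorphic to a neat submanifold of some $P$.
\end{lema}

\begin{proof}
Extend finitely many charts across the boundary and glue them, as in the Whitney--Bruhat construction \cite{WB}. This places a neighborhood of the compact set in an analytic manifold without boundary of the same dimension. By Grauert's theorem \cite{Gr}, the latter has an analytic embedding $u$ in some $\R^m$, and Cartan's Theorem B \cite{Ca} holds on its open subsets.

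Let $E_1,\dots,E_N$ be the boundary components that meet the compact set. The quotients of the local non-negative equations of $E_i$ are positive. By Theorem B applied to their logarithms, $E_i$ has an analytic equation $x_i\ge0$ near the compact set. The map $(x_1,\dots,x_N,u)$ is the required embedding.
\end{proof}

The group $\R^{N+m}$ acts on $P$ by $(X,U)\oplus(s,t)=((X_ie^{s_i})_i,U+t)$, and $\nabla g(q)$ is the derivative of $g(q\oplus w)$ at $w=0$. Let $Z\subset P$ be neat, with local equations $G=(G_j)$ that are standard coordinates. The vectors $\nabla G_j$ span a generalized analytic subbundle $\nu_Z$ of $Z\times\R^{N+m}$. Put
$$
Z_\eps=\{(X,U)\in P:\ (X+\eps\mathbf 1,U)\in Z\}.
$$

\begin{lema}\label{lem:tube}
Let $L\subset Z$ be compact.
\begin{enumerate}
\item[(i)] The map $(z,w)\mapsto z\oplus w$ identifies a neighborhood of $L$ in $\nu_Z$ with a neighborhood of $L$ in $P$. We denote by $r_Z$ the resulting retraction onto $Z$.
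\item[(ii)] For small $\eps>0$, and in a fixed neighborhood of $L$, the set $Z_\eps$ is a standard analytic neat submanifold. It is the graph of a generalized analytic section $s^Z_\eps$ of $\nu_Z$, and $s^Z_\eps\to0$ in $C^1_{\log}$.
\end{enumerate}
\end{lema}

\begin{proof}
The map in (i) multiplies each $X_i$ by a unit, and $\nu_Z$ is complementary to $Z$ in each stratum. By the chart criterion it is a local isomorphism along the zero section. It is injective on that section, and hence near $L$.

The functions $G_\eps$ are standard analytic, since $G$ is analytic in the interior. By \eqref{eq:transl}, $G_\eps(z\oplus w)$ tends to $G(z\oplus w)$ in $C^1_{\log}$, and the derivative of the latter in $w\in\nu_{Z,z}$ is invertible at $w=0$. So $G_\eps(z\oplus w)=0$ has a unique small solution $w=s_\eps^Z(z)$. It is generalized analytic by (F3), and implicit differentiation gives the convergence.
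\end{proof}

\subsection{Existence of Adapted Standardizations}

\begin{prop}\label{prop:stand}
Suppose that $M$ has simple boundary and that every compact subset of $M$ has a standardizable neighborhood. Let $C$ be a center with connected support $Y$. Then every compact $K\subset M$ has an open neighborhood with a standardization adapted to $C$. In particular, the blowing-up of $C$ satisfies the same two hypotheses as $M$.
\end{prop}

\begin{proof}
Enlarge $K$ so that $K\cap Y$ is connected and non-empty. By Lemma \ref{lem:embed}, after shrinking $M$ we may assume that $M\subset P$ is neat and that $Y$ is still connected.

By Lemma \ref{lem:glue} and connectedness, there are a fixed set $I$ and constants $a_i$ such that every adapted chart has $x_i\asymp X_i^{a_i}$ for $i\in I$. Applying the automorphism $X_i\mapsto X_i^{a_i}$ of $P$, we may assume that $\rho\asymp|X_I|+|y_J|$. Fix a compact neighborhood $K'$ of $K$ in $M$ and put $L=Y\cap K'$.

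\emph{Step 1: there is a neat submanifold $Z\subset M$, defined near $L$, whose local equations can be taken as $y_J$.} The set $Y$ is neat in $P_I=\{X_I=0\}$. Let $\nu'\subset\nu_Y$ be the subbundle of vectors tangent to $M\cap P_I$. For $q\in M$ near $L$, write its projection to $P_I$ as $z\oplus w$ with $z\in Y$, and let $w'$ be the orthogonal projection of $w$ to $\nu'_z$. By the chart criterion, $(z,w',X_I)$ identifies a neighborhood of $L$ in $M$ with an open subset of $\nu'\times\R_+^I$.

In an adapted chart, $\{y_J=0\}$ is a graph $w'=\phi_a(z,X_I)$, with $\phi_a(z,0)=0$ and
$$
\rho\asymp|X_I|+|w'-\phi_a|.
$$
Evaluating this on the graph $\phi_b$ of another adapted chart gives $|\phi_a-\phi_b|\lesssim|X_I|$. Hence the expansions of $\phi_a$ and $\phi_b$ in $X_I$ have the same terms of total degree less than $1$. By (F1), these terms define a global generalized analytic $\phi$ with $|\phi-\phi_a|\lesssim|X_I|$. We let $Z$ be its graph.

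\emph{Step 2: construction of the standardization.} Let $\chi$ be a smooth function on $P$ that equals $1$ near $L$ and is supported in a small neighborhood of $L$. Put $u_\eps=\chi\cdot(s_\eps^Z\circ r_Z)$, so that $\|u_\eps\|_{K'}\to0$. Let $\psi=|X_I|^2+|w_Z|^2$, where $w_Z$ is the fiber coordinate of $\nu_Z$. Its zero set in $K'$ is $L$, and $\psi\lesssim\rho^2$ on $M$. By Lemma \ref{lem:interp}, there are generalized analytic maps $v_\eps$ with
\begin{equation}\label{eq:close}
\|v_\eps\|_{K'}\to0,\qquad |v_\eps-u_\eps|\lesssim\rho^2\ \text{ on $M$, near }L.
\end{equation}

Fix an open set $V\supset K$ of $M$ with closure in the interior of $K'$. For $v$ with $\|v\|_{K'}$ small, consider the map $\Phi_v(q)=r_M(q\oplus v(q))$ from $V$ to $M$. Take a chart of $M$ whose boundary coordinates are among the $X_i$. There $\Phi_v$ has the form $(x,y)\mapsto(xe^{a},y+c)$, with $(a,c)$ small in $C^1_{\log}$.

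Each stratum of a coordinate box is convex in the variables $(\log x,y)$. On it, $\Phi_v$ is the identity plus a map with small Lipschitz constant. So $\Phi_v$ is injective on each box of a fixed finite cover. Being uniformly close to the identity, it is injective on $V$. By the chart criterion, it is a local isomorphism wherever $v$ is generalized analytic.

Let $\Psi_v$ be $\Phi_v$ followed by the isomorphism $z\mapsto z\oplus s^M_\eps(z)$ into $M_\eps$. Fix a small $\eps$. Then $\Psi_{v_\eps}$ is an isomorphism of $V$ onto an open subset of the standard manifold $M_\eps$. It therefore defines a standardization of $V$.

\emph{Step 3: this standardization is adapted.} For $q\in Z$ near $L$, the point $q\oplus u_\eps(q)$ lies in $Z_\eps\subset M_\eps$, so it equals $\Psi_{u_\eps}(q)$. Thus, at each $p\in Y\cap V$, the map $\Psi_{u_\eps}$ is a local isomorphism taking $Z$ to $Z_\eps$.

Choose a standard chart of $M_\eps$ at $\Psi_{u_\eps}(p)=\Psi_{v_\eps}(p)$, with boundary coordinates among the $X_i$, in which $Z_\eps=\{y'_J=0\}$. Put $\rho'=(|X_I|^2+|y_J'|^2)^{1/2}$. Then $\rho'\circ\Psi_{u_\eps}\asymp\rho$. By \eqref{eq:close},
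$$
|\rho'\circ\Psi_{v_\eps}-\rho'\circ\Psi_{u_\eps}|\lesssim|v_\eps-u_\eps|\lesssim\rho^2 .
$$
Hence $\rho'\circ\Psi_{v_\eps}\asymp\rho$ near $p$, and the pull-back of the chart by $\Psi_{v_\eps}$ is adapted.

The last assertion follows because the blowing-up is proper and the standard blowing-up is a standard manifold.
\end{proof}

\section{Principalization of Monomial Ideals}

Monomial ideals are also principalized in \cite{MPS}, on manifolds with a monomial atlas. For the induction we need more: the procedure must be functorial, and it must not touch the points where the ideal is principal. We first solve the corresponding problem for fans.

\subsection{Subdivisions of Real Fans}

We consider finite fans of simplicial cones in a real vector space, with no lattice. We write $\delta^\circ$ for the relative interior of a cone $\delta$. The \emph{carrier} of a ray is the cone whose relative interior contains it.

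Fix $h=\min_{\alpha\in A}\alpha$, where $A$ is a finite set of linear forms. A cone is \emph{flat} if $h$ is linear on it. On a flat cone $\delta$, any $\alpha\in A$ that equals $h$ at a point of $\delta^\circ$ equals $h$ on all of $\delta$. A \emph{move} is the star subdivision at a finite set of rays with non-flat carriers, no two of which lie in a common cone. A move does not alter any flat cone.

\begin{lema}\label{lem:equiv}
Let a finite group $G$ act linearly, preserving $h$ and a fan $\Delta$. Then finitely many $G$-invariant moves make all cones flat.
\end{lema}

\begin{proof}
We may assume that $A$ is invariant.

\emph{Step 1: the case where no cone of $\Delta$ has two rays in the same orbit.} This step is a variant of the classical refinement of fans by star subdivisions (cf.\ \cite{DP}). If $v$ and $gv$ lie in a common cone, then $g$ fixes each ray of the carrier of $v$, so $gv=v$. Hence the orbit of any ray with non-flat carrier defines a move, in $\Delta$ or in any invariant subdivision.

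Let $\Sigma$ be the polyhedral fan formed by the faces of the cones $\delta\cap\{h=\alpha\}$, with $\delta\in\Delta$ and $\alpha\in A$. It suffices to make each $c\in\Sigma$ a union of cones. We treat the orbits of $\Sigma$ by increasing dimension, so the relative boundary of $c$ is already a union of cones. Call a cone $\delta$ of the current fan \emph{bad} if $\dim\delta\ge2$ and $\delta^\circ\cap c$ is a single ray.

A bad cone is not flat. Otherwise it lies in some $c'\in\Sigma$, and the face $c\cap c'$ of $c'$ meets $\delta^\circ$ and therefore contains $\delta$. So we may subdivide at the orbit of the ray $v=\delta^\circ\cap c$. On a cone of $\Delta$ containing $c$, this is a single star subdivision, and it removes $\delta$. No new cone $\delta'$ is bad, since $u\in\delta'^\circ\cap c$ implies $u+v\subset\delta'^\circ\cap c$. After finitely many moves no bad cone remains.

Now let $\delta^\circ$ meet $c^\circ$, and let $\Lambda$ be the span of $c$. The convex set $\delta^\circ\cap\Lambda$ misses the relative boundary of $c$, so $\delta\cap\Lambda\subset c$. Each extreme ray of $\delta\cap\Lambda$ is the whole intersection of $\Lambda$ with its carrier. As no cone is bad, these rays are rays of $\delta$. So $\delta\cap\Lambda$ is a face of $\delta$ meeting $\delta^\circ$, and $\delta\subset c$. Thus $c$ is a union of cones.

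\emph{Step 2: the general case.} Call the rays of $\Delta$ \emph{old}, and those created by moves \emph{new}. Two new rays in one orbit come from the same move, so they never lie in a common cone. We proceed by descending induction on $r\ge0$, assuming that all cones with more than $r$ old rays are flat. Moves preserve this assumption.

Let $\tau$ be a cone spanned by $r$ old rays, with stabilizer $G_\tau$. A non-flat cone containing $\tau$ has no other old ray. Consider a $G_\tau$-invariant move whose carriers contain $\tau$. Together with its translates it forms a $G$-invariant move, and this alters no cone containing $r$ old rays other than those of a translate of $\tau$. So it suffices to flatten the cones containing $\tau$ by such moves.

Fix a $G_\tau$-invariant vector $b\in\tau^\circ$. If $\tau$ is not flat, subdivide at $b$; then $\tau$ disappears. If $\tau$ is flat, put
$$
A_\tau=\{\alpha\in A:\ \alpha(b)=h(b)\},\qquad h_\tau=\min_{\alpha\in A_\tau}\alpha .
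$$
Then $h\le h_\tau$, with equality on every flat cone containing $\tau$. The forms in $A_\tau$ agree on $\tau$. So $h_\tau$, minus the average of these forms, descends to the quotient by the span of $\tau$.

The cones $\tau+\kappa$, with $\kappa$ spanned by new rays, give a fan in this quotient, and Step 1 applies to it with the group $G_\tau$. Lift each subdivision with carrier the image of $\tau+\kappa$, equivariantly, to a subdivision with carrier $\tau+\kappa$. This carrier is not flat, since $h_\tau$ is not linear on it. After these moves, $h_\tau$ is linear on every cone $\tau+\kappa$.

Finally, let $w$ span a new ray such that $\tau+\R_+w$ is a cone and $h(w)<h_\tau(w)$. This cone is not flat. For large $t$ we have $h(w+tb)=h_\tau(w+tb)$. Subdivide at the orbit of $w+tb$; this replaces $w$ by $w+tb$ in the cones containing $\tau$. After doing so for all such $w$, the concave function $h\le h_\tau$ agrees with the linear function $h_\tau$ on the rays of each $\tau+\kappa$. Hence $h=h_\tau$ on $\tau+\kappa$, and this cone is flat.
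\end{proof}

\begin{lema}\label{lem:funct}
To each pair $(\sigma,h)$, with $\sigma$ a simplicial cone, one can assign a finite labeled sequence of moves that makes all cones in $\sigma$ flat. The assignment commutes with linear isomorphisms of pairs and with restriction to faces.
\end{lema}

\begin{proof}
A ray $\R_+e$ of a face $\tau$ is \emph{idle in $\tau$} if $h(v+e)=h(v)+h(e)$ for all $v\in\tau$. A non-zero face is \emph{essential} if it has no idle ray. Essential faces are not flat. The sum of two essential faces is essential, since an idle ray is idle in every smaller face containing it.

On an essential face $\tau$, normalize the generators $e$ of the rays by
$$
\sup_{v\in\tau}\big(h(v+e)-h(v)-h(e)\big)=1 .
$$
The automorphisms of $(\tau,h|_\tau)$ permute these generators. So they form a finite group, which fixes the sum $b_\tau$ of the generators.

First, for decreasing $k$, subdivide at the vectors $b_\tau$ of all essential faces of dimension $k$, with label $k$. At that moment these faces are still cones. No two of them lie in a common cone, because their sum has already been subdivided. So this is a move. It also follows that, from then on, no cone meets the relative interiors of two essential faces of dimension $k$.

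Next, for increasing $k$, assume that all cones contained in faces of dimension less than $k$ are flat. The current fan on an essential $k$-dimensional face $\tau$ depends only on $(\tau,h|_\tau)$. For each isomorphism class of such pairs, fix once and for all a sequence given by Lemma \ref{lem:equiv} for the group of automorphisms. Its rays lie in $\tau^\circ$, since the cones in the boundary of $\tau$ are flat. So the $j$-th moves of all these faces together form a move, which we label $(k,j)$.

It remains to consider a $k$-dimensional face $\tau=\tau'+\R_+e$ with $e$ idle. All its essential faces lie in the facet $\tau'$. Its cones are therefore of the form $\delta$ or $\delta+\R_+e$ with $\delta\subset\tau'$, and they are flat.

Every ray used lies in the interior of an essential face $\tau$. The ray and its label depend only on $(\tau,h|_\tau)$. This gives the stated compatibilities.
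\end{proof}

\subsection{The Monomial Hull of an Ideal}

\begin{lema}\label{lem:hull}
Let $\cI$ have non-zero stalks. The sequence $\cD^k\cI$ is locally stationary, and its union $\cM(\cI)$ is locally generated by finitely many boundary monomials.
\end{lema}

\begin{proof}
Expand generators of $\cI$ in a chart at $p$. Let $A$ be the finite set of minimal exponents of $x$ that occur, and let $\cM=(x^\alpha:\alpha\in A)$. Then $\cI\subset\cM=\cD\cM$ near $p$.

Given $\alpha\in A$, apply some $\partial_y^\beta$ to a generator so that the coefficient of the term $x^\alpha y^0$ becomes non-zero. Then apply a polynomial in the $x_i\partial_{x_i}$ that vanishes on $A\setminus\{\alpha\}$ but not at $\alpha$. After scaling, we obtain an element $\sum_{\alpha'\in A}x^{\alpha'}U_{\alpha\alpha'}$ of some $\cD^k\cI$. Since the elements of $A$ are incomparable, $U_{\alpha\alpha'}(p)=\delta_{\alpha\alpha'}$. The matrix $(U_{\alpha\alpha'})$ is invertible near $p$, so $\cM=\cD^k\cI$ there.
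\end{proof}

\begin{prop}\label{prop:clean}
Let $d\ge1$. To each $\cI$ with non-zero stalks one can functorially assign a tower, admissible for $(\cI,d)$ and trivial over the points where $\cM(\cI)$ is principal, after which the transform of $\cI$ is a product $\cP\cN$. Here $\cP$ is locally generated by a boundary monomial, and $\cN$ has finite order everywhere.
\end{prop}

\begin{proof}
Take a small chart in which $\cM=\cM(\cI)=(x^\alpha:\alpha\in A)$. Apply Lemma \ref{lem:funct} to $\sigma=\R^e_+$ and $h=\min_A\alpha$.

We realize the moves by combinatorial blowing-ups, keeping the usual dictionary. Each ray, with a chosen generator $v$, corresponds to a boundary hypersurface with local coordinate $z_v$, defined up to a unit. Some of these hypersurfaces meet if and only if their rays span a cone. Locally, $x^\alpha$ is a unit times $\prod z_v^{\alpha(v)}$. The subdivision at $v=\sum c_iv_i$, with $c_i>0$, is realized by the center with adapted coordinates $z_{v_i}^{1/c_i}$. The new coordinates are $z_v=\rho$ and the $\omega_i^{c_i}$. The centers of one move are disjoint.

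It remains to scale $v$. The current transform of $\cM$ is its pull-back divided by $\prod z_{v_i}^{\ell(v_i)}$, where $\ell\le h$ is linear on each cone. On the carrier of $v$, the function $h-\ell$ is concave, non-negative and not linear. So it is positive at $v$, and we scale $v$ so that $h(v)-\ell(v)=d$. The center is then admissible for the transform of $(\cM,d)$, and hence for that of $(\cI,d)$.

A change of chart induces an isomorphism of the pair $(\sigma,h)$, and passing to a nearby point restricts the pair to a face. So these sequences define a functorial tower $\pi$. It is trivial where $\cM$ is principal, since there $h$ is linear.

At the end all cones are flat, so $\pi^*\cM$ is locally generated by one boundary monomial $\mu$. Write $\pi^*\cI=\mu\cN$. By Lemmas \ref{lem:der} and \ref{lem:hull}, for large $k$ we have locally
$$
(\mu)=\pi^*\cD^k\cI\subset\cD^k(\mu\cN)=\mu\,\cD^k\cN .
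$$
Thus $\cN$ has finite order. We take for $\cP$ the transform of $\cM$.
\end{proof}

\section{Reduction of Singularities via Maximal Contact}

In this section we lower the invariant by induction on the dimension. We then show that the points of monomial type can be avoided, and deduce the two theorems.

\subsection{Reduction of the Invariant}

We prove the next two statements together, for manifolds of dimension $n$.

\begin{prop}\label{prop:A}
Let $d\ge1$. To each ideal $\cI$ one can functorially assign a tower, admissible for $(\cI,d)$ and trivial over $\{\ord\cI\le d\}$, after which the transform of $\cI$ has order at most $d$ everywhere.
\end{prop}

\begin{prop}\label{prop:B}
Let $b\ge1$ and $1\le s\le n$. To each ideal $\cN$ with $\inv\cN\le(b,-s)$ everywhere one can functorially assign a tower, admissible for $(\cN,b)$ and trivial over $\{\inv\cN<(b,-s)\}$, after which the transform of $\cN$ has $\inv<(b,-s)$ everywhere.
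\end{prop}

\begin{proof}[Proposition \ref{prop:B} in dimension $n$ implies Proposition \ref{prop:A} in dimension $n$]
By (F4), the set where $\cI$ has zero stalk is open and closed. We first delete it by a degenerate blowing-up. For $n=0$ this completes the proof. Otherwise apply Proposition \ref{prop:clean}, so that the transform is $\cP\cN$.

Next apply Proposition \ref{prop:B} to $\cN$ for all pairs $(b,-s)$ with $b>d$, in decreasing order. Locally over $M$ the order of $\cN$ is bounded, and the pairs above the bound give trivial towers. The centers are admissible for $(\cP\cN,d)$, and each blowing-up replaces $\cP$ by $\rho^{b-d}\pi^*\cP$. We reach $\ord\cN\le d$.

Finally, write $\cP=(x^\alpha)$ locally, and let $k(q)$ be the number of boundary coordinates at $q$ with $\alpha_i>0$. For $k=n,\dots,1$, blow up the closed set $\{k(q)=k\}$, with adapted coordinates $x_i^{k\alpha_i/d}$ for $\alpha_i>0$. Then $x^\alpha=\rho^d\prod\omega_i^{d/k}$. So the center is admissible, and afterwards $k(q)<k$ everywhere, since the $\omega_i$ do not all vanish. In the end $\cP=\cG$. During this last step $\cN$ is only pulled back, and its order remains at most $d$ by Lemma \ref{lem:der}.

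All these steps are functorial, and they are trivial where $\ord\cI\le d$.
\end{proof}

For the other implication, put $d=b!$ and
$$
\cT=\cD^{b-1}\cN,\qquad
\cW(\cN)=\sum_{c}\ \prod_{j=0}^{b-1}(\cD^j\cN)^{c_j},
$$
where $c\in\mathbb N^b$ runs over the tuples with $\sum_j(b-j)c_j\ge d$. Finitely many tuples suffice, so $\cW(\cN)$ is of finite type.

\begin{lema}\label{lem:rank}
Let $\ord_q\cN\ge b$. Suppose that $\cT$ contains $s\ge1$ standard coordinates $y=(y_1,\dots,y_s)$ of a chart at $q$, and let $H=\{y=0\}$. Then $\ord_q\cN=b$, and
$$
\rk_q\cN>s\iff\ord_q\big(\cW(\cN)|_H\big)\le d .
$$
\end{lema}

\begin{proof}
The order is $b$ because $\cD\cT$ is the unit ideal. The inequality $\rk_q\cN>s$ means that $\cT|_H$ has order one. It implies the right-hand side, since $\cT^d\subset\cW(\cN)$.

Conversely, each $\cD^j\cN|_H$ has order at least $b-j$. If $\cW(\cN)|_H$ has order at most $d$, equality must hold for some $j$. Differentiating $b-j-1$ times along $H$, we find that $\cT|_H$ has order one.
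\end{proof}

\begin{proof}[Proposition \ref{prop:A} in dimension $n-s$ implies Proposition \ref{prop:B} in dimension $n$]
Let $Z$ be the closed set where $\inv\cN=(b,-s)$, and write $\cW=\cW(\cN)$. Near $p\in Z$, choose a chart $(y,z)$ in which $y=(y_1,\dots,y_s)$ are standard coordinates belonging to $\cT$. Here $z$ denotes all the other coordinates, of both kinds. Put $H=\{y=0\}$ and $\cV=\cW|_H$. Where $\ord\cN<b$ we have $\cW=\cG$. So Lemma \ref{lem:rank} gives $Z=\{\ord\cV>d\}$ in the chart.

\emph{Step 1: the local tower.} Apply Proposition \ref{prop:A} to $(\cV,d)$ on $H$. A center in $H$, with function $\rho_H(z)$, defines a center in the ambient manifold by
$$
\rho^2=\rho_H^2+|y|^2 .
$$
This does not depend on how the coordinates are extended from $H$: two extensions of a standard coordinate differ by $O(|y|)$, and two extensions of a boundary coordinate differ by a unit factor. The blowing-up of $H$ is the neat submanifold $H'=\{y/\rho=0\}$. Near $H'$ we have charts $(y/\rho_H,z')$, where $z'$ is a chart of $H'$.

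Iterating, we get a tower over a neighborhood of $p$, trivial outside $Z$. We claim that it is admissible for $(\cN,b)$. Since $(\cD^j\cN)^{d/(b-j)}\subset\cW$, Taylor's formula in $y$ gives
\begin{equation}\label{eq:size}
|\cN|\lesssim\big(|y|+|\cV|(z)^{1/d}\big)^b\quad\text{near }H .
\end{equation}
The first center satisfies $|\cV|\lesssim\rho_H^d$, so $|\cN|\lesssim\rho^b$. Dividing \eqref{eq:size} by $\rho_H^b$ gives the same inequality for the transforms near $H'$. The claim follows by induction.

Denote the final objects by $H_r$, $\cN_r$ and $\cV_r$. The ideal of $H_r$ is the transform of $((y),1)$. By Lemma \ref{lem:der}, it is contained in $\cD^{b-1}\cN_r$. By the same lemma, the transform of $(\cW,d)$ is contained in $\cW(\cN_r)$, so $\cV_r\subset\cW(\cN_r)|_{H_r}$.

Hence a point with $\ord\cN_r\ge b$ lies on $H_r$, and $\cW(\cN_r)|_{H_r}$ has order at most $d$ there. By Lemma \ref{lem:rank}, $\inv\cN_r<(b,-s)$ everywhere.

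\emph{Step 2: comparison of two choices.} Let $\tilde y$ and $\tilde H$ be another choice at $p\in Z$. Since $\rk_p\cN=s$, after a linear change of $\tilde y$ we have $\tilde y=y+\theta$, where the $\theta_i\in\cT$ have zero linear part on the stratum. So $\phi(y,z)=(y+\theta,z)$ is a germ of automorphism, and it takes $\tilde H$ to $H$. For $g\in\cD^j\cN$, Taylor's formula gives
$$
\phi^*g\in\sum_{k<b-j}\cT^k\,\cD^{j+k}\cN+\cT^{b-j}.
$$
Therefore $\phi^*\cW\subset\cW$. The inverse of $\phi$ has the same form in the chart $(\tilde y,z)$, so $\phi^*\cW=\cW$. By functoriality in dimension $n-s$, the tower built from $\tilde H$ is the pull-back by $\phi$ of the tower built from $H$. It remains to see that $\phi$ preserves the latter. That tower is admissible for $(\cT,1)$, by Lemma \ref{lem:der}.

\emph{Step 3: invariance of the tower.} Call an automorphism $\phi$ \emph{$\cT$-small} if it fixes every zero of $\cT$ and if, near each zero,
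$$
|\phi^*g-g|\lesssim|\cT|,\qquad |\phi^*x_i/x_i-1|\lesssim|\cT|
$$
for all germs $g$ and all boundary coordinates $x_i$. Generalized analytic functions are locally Lipschitz in the variables $(\log x,y)$, so it is enough to test the coordinates of one chart. Both $\phi$ and $\phi^{-1}$ from Step 2 are $\cT$-small.

Let $C$ be admissible for $(\cT,1)$. Then $\phi$ fixes its support pointwise, and $|\phi^*\rho-\rho|\lesssim|\cT|\lesssim\rho$. The same holds for $\phi^{-1}$, so $\phi^*\rho\asymp\rho$. Thus $\phi$ preserves $C$ and lifts to the blowing-up.

There $|\cT|\asymp\rho|\cT'|$. So, near a zero of $\cT'$, the functions
$$
\phi^*\rho/\rho-1,\qquad \phi^*\omega-\omega,\qquad \phi^*\omega_i/\omega_i-1\quad(i\in I)
$$
are $O(|\cT'|)$. The remaining coordinates keep their estimates. Hence the lifts of $\phi$ and $\phi^{-1}$ fix the zeros of $\cT'$ and are $\cT'$-small. By induction, $\phi$ preserves every center of the tower.

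The local towers are therefore independent of all choices. They glue with each other and with the trivial tower outside $Z$, and the result is functorial.
\end{proof}

By induction on $n$, Propositions \ref{prop:A} and \ref{prop:B} hold in every dimension.

\subsection{Limits of Points of Monomial Type}

The next lemma allows us to remove the points of monomial type from the locus where the invariant is maximal. Its algebraic counterparts are in \cite{AT,BBB,W2}.

\begin{lema}\label{lem:closed}
Let $\cN$ have finite order. Suppose that $q_k\to p$, that $\cN$ is of monomial type at each $q_k$, and that $\inv_{q_k}\cN=\inv_p\cN=(b,-s)$ with $b\ge1$. Then $\cN$ is of monomial type at $p$.
\end{lema}

\begin{proof}
Choose $(y,z)$ and $H$ at $p$ as above, and assume that the $q_k$ lie in this chart. At $q_k$, the ideal $\cN$ is generated by a product of positive powers of standard coordinates $u_j$, and these coordinates generate $\cT$. So there are $s$ of them, and they generate the ideal $(y)$. Passing to a subsequence,
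$$
\cN_{q_k}=(u_1^{m_1}\cdots u_s^{m_s})
$$
with fixed exponents $m_j\ge1$ of sum $b$.

For $g\in\cN_p$ and $|\beta|<b$, the function $\partial_y^\beta g|_H$ vanishes near $q_k$ for large $k$. By (F4) it vanishes near $p$. Thus $\cN_p\subset(y)^b$. This proves the lemma if $s=1$, so assume $s\ge2$.

At $q_k$, the parts of degree $b$ in $y$ of the generators of $\cN$ are multiples of one product $\prod_j\ell_{j,k}^{m_j}$ of real linear forms of norm one. Passing to a subsequence, $\ell_{j,k}\to\ell_j$. At $p$ these parts are then multiples of $\prod\ell_j^{m_j}$. So the linear parts of $\cT_p$ on the stratum lie in the span of the $\ell_j$. Since $\rk_p\cN=s$, the $\ell_j$ are independent, and we may assume that $\ell_j=y_j$.

We now extend the branch $\{u_1=0\}$ to $p$. Write $y=(y_1,y')$. For large $k$, this branch is a graph $y_1=\phi_k(y',z)$ near $q_k$. It contains $H$, and its slope in $y'$ at $q_k$ tends to zero. Fix $g\in\cN_p$ of order $b$. The function
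$$
F(t,\eta,w,z)=t^{-b}g(t\eta,tw,z)
$$
is generalized analytic near $(0,0,\mathbf 1,0)$, with $t,\eta,w$ as standard variables. Moreover $F(0,\eta,w,0)=c\,\eta^{m_1}\prod_{j\ge2}w_j^{m_j}$ with $c\ne0$. By (F3), the equation $\partial_\eta^{m_1-1}F=0$ has a unique small solution $\eta=\psi(t,w,z)$, and $\psi(0,w,0)=0$.

Since $u_1^{m_1}$ divides $g$ at $q_k$, uniqueness gives
$$
t\psi(t,w,z)=\phi_k(tw,z)
$$
for large $k$, for $z$ near $q_k$ and for small $t$. Write $t\psi=\sum_{l\ge1}t^lP_l(w,z)$. For $z$ near $q_k$, each $P_l$ is a homogeneous polynomial of degree $l$ in $w$. This is expressed by differential identities in $w$, so by (F4) it holds for all $z$ near $0$.

Expand $P_l=\sum_\gamma c_{l\gamma}(z)(w-\mathbf 1)^\gamma$. By homogeneity, $P_l=\sum_{|\gamma|=l}c_{l\gamma}(z)w^\gamma$. Hence the series
$$
\phi(y',z)=\sum_{l\ge1}\sum_{|\gamma|=l}c_{l\gamma}(z)\,y'^\gamma
$$
converges, because its coefficients form a subfamily of those of $t\psi$. It coincides with $\phi_k$ near $q_k$ for large $k$. Thus $v_1=y_1-\phi(y',z)$ is generalized analytic at $p$, has linear part $y_1$ on the stratum, and is a unit multiple of $u_1$ at $q_k$.

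Construct $v_2,\dots,v_s$ in the same way. Then $(v,z)$ is a chart at $p$. Each generator of $\cN$ is divisible by $v_j^{m_j}$ at $q_k$, and hence at $p$, by (F4) applied on $\{v_j=0\}$. So $\cN_p\subset(\prod v_j^{m_j})$. Equality holds because $g$ has order $b$.
\end{proof}

\subsection{Proofs of the Main Statements}

\begin{proof}[Proof of Theorem \ref{th:global}]
Apply Proposition \ref{prop:clean} with $d=1$. The pull-back of $\cI$ becomes $\cP\cN$, where $\cP$ is locally generated by a boundary monomial and $\cN$ has finite order. Near a point where $\cI=(x^\alpha y^\beta)$, the tower is trivial and $\cN=(y^\beta)$. Let $\Sigma$ be the closed set where $\cN$ is not of monomial type.

We run through the pairs $(b,-s)$ with $b\ge1$ in decreasing order. As before, only finitely many of them matter locally over $M$. Assume that $\inv\cN\le(b,-s)$ on $\Sigma$. From the open set $\{\inv\cN\le(b,-s)\}$, remove the points of monomial type with invariant equal to $(b,-s)$. By Lemma \ref{lem:closed} and semicontinuity, what remains is an open set $W$, and it contains $\Sigma$.

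Apply Proposition \ref{prop:B} on $W$. Its centers lie over $\Sigma\cap\{\inv\cN\ge(b,-s)\}$, which is closed in the whole manifold. So the tower extends trivially outside $W$. Replace $\cN$ by its transform, and absorb the exceptional factors in $\cP$. The new set $\Sigma$ lies over the old one, so $\inv\cN<(b,-s)$ on it.

After the last pair, $\cN$ has order zero on $\Sigma$, which means that $\Sigma$ is empty. Then $\cP\cN$ is of monomial type everywhere. The tower is functorial, and it is trivial over the points where $\cI$ is of monomial type.

It remains to bound the codimension of the centers. The interior of each intermediate manifold maps isomorphically onto an open subset of the interior of $M$. There, $\cI$ is analytic, so it is of monomial type at a generic point of any analytic hypersurface. Hence no component of a center is open or is a neat hypersurface. The remaining components of codimension one lie in the boundary. Their blowing-up is the identity, and we omit them.
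\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
A chart at $p$ is standardizable and has simple boundary, and $f$ has non-zero germs near $p$ by (F4). So it suffices to treat an ideal $\cI$ and a compact set $K$ as in the last sentence of the statement. We may assume that $M$ itself is standardizable with simple boundary. Consider the tower given by Theorem \ref{th:global}.

Call an open set \emph{tame} if it is a finite union of coordinate boxes, each relatively compact in its chart. Over a tame set, every center has finitely many connected components. Indeed, by properness it is covered there by finitely many sets that are definable in the structure of (F5).

Restrict the tower to a tame neighborhood $V_0$ of $K$, and blow up the components of each center one at a time. We obtain a finite sequence with connected centers. By Proposition \ref{prop:stand} and induction, each of its manifolds has simple boundary and is standardizable near every compact set.

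Let $V$ be a tame neighborhood of $K$ with compact closure in $V_0$. By Proposition \ref{prop:stand} again, each manifold of the sequence has a standardization adapted to its center on a neighborhood of the preimage of $\overline V$. Restrict the sequence to $V$, and split the centers once more into their finitely many components. Blowing up one component gives a standard manifold whose standardization is still adapted to the other components. This proves (b). Properties (a) and (c) come from Theorem \ref{th:global}.
\end{proof}

\end{document}
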